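\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\defproblem}[3]{\begin{center}\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\par\smallskip\noindent\textbf{Input:} #2\par\smallskip\noindent\textbf{Output:} #3
\end{minipage}}\end{center}}
\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ctO}{\tilde{\mathcal{O}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\per}{per}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Elastic-Degenerate String Intersection without Anchors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elastic-degenerate (ED) string is a list of finite sets of strings. It spells every string obtained by picking one element of each set and concatenating the picks. Gabory et al.\ proved that one can decide whether two ED strings, with $n_1$ and $n_2$ sets and of sizes $N_1$ and $N_2$, spell a common string in $\ctO(N_1^{\omega-1}n_2+N_2^{\omega-1}n_1)$ time, where $\omega$ is the matrix multiplication exponent. The hard step of their proof is the \textsc{Active Prefixes} algorithm of Bernardini et al., which they use as a black box. We give a short proof of the whole theorem, that step included, from textbook tools. One greedy scan takes the place of anchor selection and heavy path decompositions. The simpler algorithm is also faster:
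\begin{itemize}
\item It runs deterministically in $\ctO(N_1^{\omega/2}n_2+N_2^{\omega/2}n_1)$ time and reports a common string if there is one. As $\omega/2\le\omega-1$, the theorem follows.
\item Changing two thresholds lowers the exponent to $2-2/\omega$.
\end{itemize}
\end{abstract}

\section{Introduction}

A collection of similar genomes can be stored by writing down their shared parts once and listing the alternatives wherever they differ. ED strings formalize this representation. The first thing to ask about two such representations is whether some sequence is consistent with both.

We fix the notation first. The \emph{size} of a finite set $\cS$ of strings is $\|\cS\|=\sum_{S\in\cS}\max(|S|,1)$. An \emph{ED string} $T=T[1]\cdots T[n]$ is a list of nonempty finite sets of strings, which may contain the empty string $\varepsilon$. Its \emph{length} is $n$, its \emph{cardinality} is $m=\sum_i|T[i]|$, and its \emph{size} is $N=\sum_i\|T[i]\|$. Its \emph{language} $\cL(T)$ consists of the concatenations $S_1\cdots S_n$ with $S_i\in T[i]$.

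\defproblem{ED String Intersection (EDSI)}{ED strings $T_1,T_2$ with lengths $n_1,n_2$, cardinalities $m_1,m_2$ and sizes $N_1,N_2$.}{Whether $\cL(T_1)\cap\cL(T_2)\ne\emptyset$.}

Gabory et al.~\cite{EDSI} solve EDSI, and find a witness, in $\ctO(N_1^{\omega-1}n_2+N_2^{\omega-1}n_1)$ time. This is the theorem we reprove. We work in the word RAM over an ordered alphabet, and $\ctO$ hides polylogarithmic factors. We let $\omega\in[2,3]$ be any constant such that $s\times s$ matrices of word-size integers can be multiplied in $\ctO(s^\omega)$ time. If $\omega$ is read as the infimum of these constants, the usual arbitrarily small $\epsilon$ is added to all exponents.

\subparagraph{Our Results} All algorithms below are deterministic.
\begin{enumerate}
\item In Section~\ref{sec:AP}, we solve an \textsc{Active Prefixes} (AP) instance of total size $M$ in $\ctO(M^{\omega/2})$ time. This is the core of the proof.
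\item In Section~\ref{sec:EDSI}, a recurrence with two cases turns this into an $\ctO(N_1^{\omega/2}n_2+N_2^{\omega/2}n_1)$-time algorithm for EDSI. The theorem of~\cite{EDSI} follows, and so does their $\cO(N_1m_2+N_2m_1)$ bound.
\item In Section~\ref{sec:tune}, which is not needed for the above, we improve the exponent to $2-2/\omega$.
\end{enumerate}
Gabory et al.\ ask whether the exponent $\omega-1$ can be lowered. Our results show that it can whenever $\omega>2$. With the recent bound $\omega\le 9/4$~\cite{OpenAI,Pass}, the exponents $\omega-1$, $\omega/2$ and $2-2/\omega$ become $5/4$, $9/8$ and $10/9$.

The idea is as follows. AP asks where the occurrences of dictionary words in a text end, counting only those that start at given positions. Take words of length about $\ell$, set periodicity aside, and scan the text in windows of length $\cO(\ell)$. If a window contains at most $\ell$ words, we can afford to list them. If it contains more, we copy the window to a \emph{reference} string and delete those words from the dictionary. Each copied window is paid for by $\ell$ words, so the reference is short enough for its word occurrences to be stored as an explicit matrix. The occurrences of the deleted words in the text are then described by few squares of that matrix, and we multiply by these squares in batches.

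\subparagraph{Related Work} AP arose in pattern matching on ED texts~\cite{Grossi,Aoyama}. For a text $P$ and a dictionary $\cS$, Bernardini et al.~\cite{BGPPR} solve it in $\ctO(|P|^{\omega-1})+\cO(\|\cS\|)$ time. Their result together with~\cite{EDSI} is the only earlier proof of the theorem that we know. They split the words into three types by periodicity. To align occurrences they select \emph{anchors}, by means of a generalized hitting set argument, and they organize the contexts of the anchors by heavy path decompositions. We need neither device. Gabory~\cite{Gabory26} recently studied the indexed version of AP.

Several ingredients are not ours. From~\cite{BGPPR} we take the grouping of words by length, the batching of vector--matrix products, and the handling of periodic words by roots and polynomial matrices (Section~\ref{sec:periodic}). The recurrence in Section~\ref{sec:EDSI} is the reachability computation of~\cite{EDSI}, written without automata. Listing matches when they are few and using algebra when they are many also underlies the word break algorithm of Bringmann et al.~\cite{BGL}. Describing a text by pieces of a reference is the idea of relative Lempel--Ziv compression~\cite{RLZ}, and splitting a piece until it is a copy is the idea of block trees~\cite{BT}. What is new, to our knowledge, is the greedy reference (Lemma~\ref{lem:greedy}) and its use for AP (Lemma~\ref{lem:ref}).

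\section{Active Prefixes}\label{sec:AP}

Positions in a string start at $0$, and $P[p\dd q)$ stands for $P[p]\cdots P[q-1]$, where $p\le q$. We write $\per(S)$ for the smallest period of $S$.

\defproblem{Active Prefixes (AP)}{A string $P$, a set $W\subseteq[0,|P|]$ of positions, and a set $\cS$ of strings, called \emph{words}.}{All positions $q$ such that $P[p\dd q)\in\cS$ for some $p\in W$.}

Let $M=|P|+\|\cS\|$. Besides tries, suffix trees and union--find, we use the following standard facts.

\begin{fact}[\cite{Gusfield,KMP,Booth}]\label{fct:strings}
Each of the following can be computed in near-linear time.
\begin{enumerate}
\item[(a)] For strings $P,R$ and every $p$: the longest substring of $P$ starting at $p$ that occurs in $R$, and one of its positions in $R$ (matching statistics).
\item[(b)] For $P$ and $\cS$: the longest word occurring at each position of $P$, and the longest proper prefix of each word that is itself a word.
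\item[(c)] The smallest period and the lexicographically smallest rotation of a string.
\end{enumerate}
\end{fact}

\begin{fact}[Fine and Wilf~\cite{FW}]\label{fct:FW}
A string of length at least $\pi+\pi'$ with periods $\pi$ and $\pi'$ has period $\gcd(\pi,\pi')$.
\end{fact}

\begin{fact}\label{fct:batch}
We can multiply $r$ row vectors by one $s\times s$ matrix in $\ctO((r+s)s^{\omega-1}(d+1))$ time, if all entries are polynomials of degree at most $d$ with coefficients in $\{0,1\}$.
\end{fact}

For Fact~\ref{fct:batch}, stack the vectors into $\lceil r/s\rceil$ square matrices. Then evaluate at $2d+1$ points modulo a prime just above $2s(d+1)$, multiply, and interpolate, using fast polynomial arithmetic~\cite{vzGG}.

The output of AP for a union of dictionaries is the union of the outputs. We look up words shorter than $3$ directly, drop words longer than $P$, and divide the others by length into $\cO(\log M)$ classes. So from now on \emph{all words have length in $[3\ell,6\ell)$}, where $\ell\le|P|$ is a power of two.

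For $0\le k<|P|/\ell$, define
\[
\text{\emph{block} }[k\ell,(k+1)\ell),\qquad
\text{its \emph{core} }P[(k+1)\ell\dd(k+3)\ell),\qquad
\text{its \emph{window} }P[k\ell\dd(k+7)\ell).
\]
Here $P$ is padded on the right with a new letter. An occurrence of a word \emph{belongs} to the block in which it starts. It then covers the core of this block and lies inside its window.

\subsection{Words That Occur in a Reference}

\begin{lemma}\label{lem:ref}
Given a string $R$ in which every word occurs, we can solve AP in $\ctO(\|\cS\|+(|P|+\ell|R|)\,\ell^{\omega-2})$ time.
\end{lemma}
\begin{proof}
For $X\in\{P,R\}$, let $A_X[p,q]$ be $1$ if $X[p\dd q)\in\cS$, and $0$ otherwise (also for indices out of range). We want the support of $wA_P$, where $w$ is the indicator vector of $W$. We never write down $A_P$. We do store the band $0\le q-p<6\ell$ of $A_R$, outside which $A_R$ is zero. Walking down the trie of $\cS$ from each position of $R$ fills the band in $\ctO(\|\cS\|+\ell|R|)$ time.

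\emph{Cutting $A_P$ into squares.} The \emph{square} $(a,b,s)$ is the submatrix of $A_P$ with rows $[a,a+s)$ and columns $[b,b+s)$. For each of its entries $(p,q)$, the string $P[p\dd q)$ contains the \emph{inner string} $P[a+s-1\dd b)$ and is contained in the \emph{outer string} $P[a\dd b+s-1)$. We begin with the squares $(k\ell,(k+t)\ell,\ell)$ for all blocks $k$ and $t\in\{3,4,5,6\}$, which cover all nonzero entries. Each square is treated as follows, using Fact~\ref{fct:strings}(a) for the tests.
\begin{itemize}
\item If its inner string does not occur in $R$, then none of its strings is a word. \emph{Discard} it.
\item If its outer string occurs in $R$ at position $a'$, then it equals the $s\times s$ submatrix of $A_R$ with corner $(a',a'+b-a)$. \emph{Keep} it.
\item Otherwise \emph{split} it into four quadrants and recurse. This never happens for $s=1$, where the two strings coincide.
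\end{itemize}
In every square that arises, $s$ divides $a$ and $b$, and $2\ell<b-a<7\ell$.

No two split squares of side $s$ have the same value of $a+b$. Indeed, suppose that $(a,b,s)$ and $(a-t,b+t,s)$ are both split, where $t\ge s$. The inner string of the second occurs in $R$ and contains the outer string of the first, so the first would have been kept. Since $a+b$ takes $\cO(|P|/s)$ values, only $\cO(|P|/s)$ squares of side $s$ are split. Hence only $\cO(|P|/s)$ squares of side $s$ arise at all.

\emph{Multiplying.} It remains to multiply each kept square by the corresponding piece of $w$. Fix $s$. A \emph{tile} is a $2s\times2s$ submatrix of $A_R$ whose corner coordinates are multiples of $s$. The copy in $A_R$ of a kept square lies inside a tile, so the product we need can be read off from the product of that tile with a zero-padded vector. The tiles used lie within distance $\cO(\ell)$ of the diagonal, so there are $\cO((|R|/s)(\ell/s))$ of them. Applying Fact~\ref{fct:batch} with $d=0$ once per tile costs
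\[
\ctO\Big(\Big(\frac{|P|}{s}+\frac{\ell|R|}{s^2}\cdot s\Big)s^{\omega-1}\Big)=\ctO\big((|P|+\ell|R|)\,s^{\omega-2}\big)
\]
in total. Summing over $s=1,2,4,\dots,\ell$ gives the bound.
\end{proof}

\subsection{Periodic Words}\label{sec:periodic}

Call a word or a core \emph{periodic} if its smallest period $\pi$ is at most $\ell$. Its substrings of length $\pi$ are then the $\pi$ distinct rotations of one string, and the lexicographically smallest of them is its \emph{root}. The words with root $\rho$ form the \emph{family} $\cS_\rho$. The family is \emph{large} if $|\cS_\rho|\ge|\rho|$. By Fact~\ref{fct:strings}(c) and sorting, we can group all periodic words and cores by root in $\ctO(M)$ time.

\begin{lemma}\label{lem:root}
If an occurrence of a word $S\in\cS_\rho$ belongs to a block, then the core $C$ of that block has root $\rho$.
\end{lemma}
\begin{proof}
As $C$ is a substring of $S$ of length $2\ell$, we have $\per(C)\le\per(S)\le\ell$. By Fact~\ref{fct:FW}, $\per(C)$ divides $\per(S)$. Since $C$ contains a full period of $S$, it follows that $\per(C)$ is a period of $S$. So $S$ and $C$ have the same smallest period and the same substrings of that length.
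\end{proof}

\begin{lemma}\label{lem:periodic}
We can solve AP for the union of all large families in $\ctO(M^{\omega/2})$ time.
\end{lemma}
\begin{proof}
Fix a large family $\cS_\rho$, and let $\pi=|\rho|$ and $Z=\rho\rho\rho\cdots$. Define a $\pi\times\pi$ matrix of polynomials by
\[
A[u,v]=\sum\{x^d:\ Z[u\dd v+d\pi)\in\cS_\rho\}\qquad(0\le u,v<\pi).
\]
Each word of the family contributes exactly one monomial, so $A$ is built in $\ctO(\pi\ell+\|\cS_\rho\|)$ time.

By Lemma~\ref{lem:root}, only blocks whose core has root $\rho$ matter. Say there are $r$ of them, and let block $k$ be one. Choose $o\in(k\ell-\pi,k\ell]$ so that $P[t]=Z[t-o]$ at all positions $t$ of the core. Extend the core to the maximal interval $[y,z)$ within the window on which this equality holds. An occurrence of a word of $\cS_\rho$ that belongs to the block has period $\pi$ and covers the core, so it lies in $[y,z)$. Thus, for $p$ in the block,
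\begin{equation}\label{eq:run}
P[p\dd q)\in\cS_\rho\iff y\le p,\quad q\le z\quad\text{and}\quad Z[p-o\dd q-o)\in\cS_\rho .
\end{equation}
Write each $p\in W$ that lies in the block and satisfies $p\ge y$ as $p=o+u+c\pi$ with $0\le u<\pi$, and add $x^c$ to entry $u$ of an initially zero vector $w$. Since $Z$ has period $\pi$, the coefficient of $x^h$ in $(wA)[v]$ counts those $p$ for which $Z[p-o\dd q-o)\in\cS_\rho$, where $q=o+v+h\pi$. By~\eqref{eq:run}, we should report $q$ exactly when this coefficient is nonzero and $q\le z$.

All degrees are $\cO(\ell/\pi)$, so Fact~\ref{fct:batch} handles the $r$ blocks together in time
\begin{equation}\label{eq:cost}
\ctO\big((r\ell+\pi\ell)\,\pi^{\omega-2}\big).
\end{equation}
The family is large, so $\pi^2\le\pi\ell\le\|\cS_\rho\|\le M$. Over all large families, the terms $r\ell$ add up to $\cO(|P|)$ and the terms $\pi\ell$ add up to at most $\|\cS\|$. The total is $\ctO(M\cdot\sqrt M^{\,\omega-2})=\ctO(M^{\omega/2})$.
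\end{proof}

\subsection{Choosing the Reference}

\begin{lemma}\label{lem:greedy}
Suppose that no family is large. In $\ctO(M)$ time we can compute a set $\cS'\subseteq\cS$, a string $R$ in which every word of $\cS'$ occurs, and a list containing all occurrences in $P$ of the words outside $\cS'$. Moreover, $\ell|R|=\cO(M)$, and $\ell^2\le M$ unless $\cS'$ is empty.
\end{lemma}
\begin{proof}
We first observe that \emph{any $g$ words have at most $g+2\ell$ occurrences belonging to a given block}. Two such occurrences of a word $S$ overlap, so their distance is at least $\per(S)$. Hence a nonperiodic word has at most one. By Lemma~\ref{lem:root}, the periodic words that have any share a root $\rho$. There are fewer than $|\rho|$ such words, each with at most $\lceil\ell/|\rho|\rceil\le2\ell/|\rho|$ occurrences. This proves the observation.

Start with $R$ empty and all words \emph{live}. For each block in turn:
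\begin{quote}
List the occurrences of live words that belong to the block. If they involve more than $\ell$ distinct words, append the window of the block to $R$ and \emph{retire} these words.
\end{quote}
Let $\cS'$ be the set of retired words. They occur in $R$, and every occurrence of every other word has been listed.

By the observation, a block lists at most $3\ell$ occurrences plus one for each word that it retires. This is $\cO(M)$ in total. Each appended window has length $7\ell$ and retires words of total length at least $3\ell^2$. The claims on $|R|$ and $\ell$ follow.

To list occurrences quickly, form the tree in which the parent of a word is its longest proper prefix in $\cS$, or an artificial root if there is none. The words occurring at a position are the longest one and its ancestors. Fact~\ref{fct:strings}(b) provides the tree and these longest words. When a word retires, we contract it into its parent using union--find. Listing then costs $\ctO(1)$ time per position and per live word found.
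\end{proof}

\begin{theorem}\label{thm:AP}
AP can be solved in $\ctO(M^{\omega/2})$ time.
\end{theorem}
\begin{proof}
For each length class, handle the large families by Lemma~\ref{lem:periodic} and remove them. Apply Lemma~\ref{lem:greedy} to the remaining words, and report the end of every listed occurrence that starts in $W$. If $\cS'\ne\emptyset$, apply Lemma~\ref{lem:ref} to $\cS'$ and $R$. This last step takes $\ctO(M\ell^{\omega-2})$ time, and $\ell\le\sqrt M$.
\end{proof}

\section{An \texorpdfstring{$\ctO(N_1^{\omega/2}n_2+N_2^{\omega/2}n_1)$}{Improved}-time Algorithm for EDSI}\label{sec:EDSI}

Write $\cL_1(i)=\cL(T_1[1]\cdots T_1[i])$, with $\cL_1(0)=\{\varepsilon\}$, and $N_{1,i}=\|T_1[i]\|$. Define $\cL_2(j)$ and $N_{2,j}$ likewise. A \emph{cut} of a set of strings is a pair $(V,U)$ such that $VU$ is in the set. We store it as an element of the set and an offset. Let
\begin{align*}
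F_{i,j}&=\{\text{cuts $(V,U)$ of $T_2[j]$}:\ \cL_1(i)\cap\cL_2(j-1)V\ne\emptyset\}&&(i\ge0,\ j\ge1),\\
G_{i,j}&=\{\text{cuts $(V,U)$ of $T_1[i]$}:\ \cL_2(j)\cap\cL_1(i-1)V\ne\emptyset\}&&(i\ge1,\ j\ge0).
\end{align*}
The two languages intersect if and only if $F_{n_1,n_2}$ contains a cut of the form $(V,\varepsilon)$. The set $F_{0,j}$ consists of all cuts $(\varepsilon,U)$ of $T_2[j]$ if each of $T_2[1],\dots,T_2[j-1]$ contains $\varepsilon$, and it is empty otherwise. The sets $G_{i,0}$ are symmetric.

\begin{lemma}\label{lem:rec}
Let $i,j\ge1$. A cut $(V,U)$ of $T_2[j]$ is in $F_{i,j}$ if and only if, for some $S\in T_1[i]$ and some string $X$,
\[
\text{(a)}\ \ V=XS\text{ and }(X,SU)\in F_{i-1,j},\qquad\text{or}\qquad
\text{(b)}\ \ S=XV\text{ and }(X,V)\in G_{i,j-1}.
\]
The symmetric statement holds for $G_{i,j}$.
\end{lemma}
\begin{proof}
The cut is in $F_{i,j}$ exactly when $Y_1S=Y_2V$ for some $Y_1\in\cL_1(i-1)$, $S\in T_1[i]$ and $Y_2\in\cL_2(j-1)$. This equation holds exactly when, for some $X$, either $V=XS$ and $Y_1=Y_2X$, or $S=XV$ and $Y_2=Y_1X$. These are cases (a) and (b).
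\end{proof}

\begin{theorem}\label{thm:main}
EDSI can be solved in $\ctO(N_1^{\omega/2}n_2+N_2^{\omega/2}n_1)$ time, and hence in $\ctO(N_1^{\omega-1}n_2+N_2^{\omega-1}n_1)$ time. A string of $\cL(T_1)\cap\cL(T_2)$, if one exists, can be found within the same bound.
\end{theorem}
\begin{proof}
We compute $F_{i,j}$ and $G_{i,j}$ for all pairs $(i,j)$ in lexicographic order. By symmetry, consider $F_{i,j}$.

Case (a) is an instance of AP. Let $P$ be the concatenation of the strings of $T_2[j]$, each followed by a new letter $\#$. The positions $0,\dots,|P|-1$ correspond bijectively to the cuts of $T_2[j]$. Take $W=F_{i-1,j}$ and $\cS=T_1[i]$. No word contains $\#$, so the output is exactly the set of cuts that satisfy (a).

For case (b), build the generalized suffix tree of $T_1[i]$ and mark the node of $V$ for every $(X,V)\in G_{i,j-1}$. Then spell each string of $T_2[j]$ from the root. The marked nodes on the way give the cuts that satisfy (b). This takes $\ctO(N_{1,i}+N_{2,j})$ time.

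By Theorem~\ref{thm:AP}, and since $\omega/2\ge1$, the total time is
\[
\sum_{i,j}\ctO\big(N_{1,i}^{\omega/2}+N_{2,j}^{\omega/2}\big)=\ctO\big(N_1^{\omega/2}n_2+N_2^{\omega/2}n_1\big).
\]

To find a common string, trace the recurrence back from a cut $(V,\varepsilon)\in F_{n_1,n_2}$. For a single cut of $F_{i,j}$, we can test (a) and (b) for all $S\in T_1[i]$ by letter comparisons in $\cO(N_{1,i})$ time, and symmetrically for $G_{i,j}$. Each step decreases $i+j$, so the time bound is unaffected. A string that witnesses the earlier cut extends to one that witnesses the later cut by appending $S$ in case (a) and $V$ in case (b). The cuts of $F_{0,j}$ and $G_{i,0}$ are witnessed by $\varepsilon$.
\end{proof}

\begin{remark}
For one pair $S\in T_1[i]$ and $Y\in T_2[j]$, case (a) needs the occurrences of $S$ in $Y$, and case (b) needs the suffixes of $S$ that are prefixes of $Y$. The Knuth--Morris--Pratt algorithm~\cite{KMP} finds both in $\cO(|S|+|Y|+1)$ time. Summing over all pairs gives the $\cO(N_1m_2+N_2m_1)$ bound of~\cite{EDSI}.
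\end{remark}

\section{A Faster Variant}\label{sec:tune}

\begin{theorem}
AP can be solved in $\ctO(N+|P|N^{1-2/\omega})$ time, where $N=\|\cS\|$. Consequently, EDSI can be solved in $\ctO(N_1^{2-2/\omega}n_2+N_2^{2-2/\omega}n_1)$ time.
\end{theorem}
\begin{proof}
Let $\tau=N^{1-2/\omega}$, so that $\sqrt{N/\tau}^{\,\omega-2}=\tau$. We change two thresholds. A family is now large if $|\cS_\rho|\ge\tau|\rho|$, and a window is appended to $R$ if its block involves more than $\tau\ell$ live words.

For a large family we have $\pi^2\le\pi\ell\le\|\cS_\rho\|/\tau$. So $\pi^{\omega-2}\le\tau$, and the costs~\eqref{eq:cost} add up to $\ctO(\tau|P|+N)$. In Lemma~\ref{lem:greedy}, a block lists at most $3\tau\ell$ occurrences plus one per retired word, which is $\cO(\tau|P|+N)$ in total. Each appended window retires words of total length at least $3\tau\ell^2$. So $\ell|R|=\cO(N/\tau)$, and $\ell^{\omega-2}\le\tau$ if $R$ is nonempty. Lemma~\ref{lem:ref} therefore also takes $\ctO(\tau|P|+N)$ time.

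The bound for AP is $\ctO(M^{2-2/\omega})$ and $2-2/\omega\ge1$, so the proof of Theorem~\ref{thm:main} gives the bound for EDSI.
\end{proof}

The weighted AM--GM inequality gives $|P|N^{1-2/\omega}\le|P|^{\omega/2}+N$, so AP can also be solved in $\ctO(|P|^{\omega/2}+N)$ time. Compared with~\cite{BGPPR}, this lowers the exponent of $|P|$ at the price of polylogarithmic factors on $N$.

\section{Open Questions}

We leave two questions.
\begin{itemize}
\item With schoolbook matrix multiplication, Section~\ref{sec:tune} gives the exponent $4/3$ for EDSI with $n_1,n_2=\cO(1)$, using only fast polynomial arithmetic. The conditional lower bound of~\cite{EDSI} for combinatorial algorithms has exponent $1.2$. Where in this range does the truth lie?
\item Can the greedy scan be implemented so that AP takes $\ctO(|P|^{\omega/2})+\cO(N)$ time?
\end{itemize}

\end{document}
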